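\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}

\title[Vector Fields, Foliations and Separatrices]
{Real Analytic Vector Fields Tangent to a Foliation and Separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a germ of analytic vector field at $(\R^3,0)$ tangent to a codimension one analytic foliation has a real formal separatrix, unless arbitrarily small leaves close up to spheres through the origin. Polynomial examples show that this exception is needed, so that the separatrix theorem of Cerveau and Lins Neto has no unconditional real counterpart.
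\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is the following theorem.

\begin{theorem}\label{th:main}
Let $X$ be a germ of real analytic vector field vanishing at $0\in\R^3$ and tangent to a germ $\F$ of real analytic foliation of codimension one. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $X$ has a real formal separatrix;
\item every neighborhood of the origin contains a \emph{bubble} of $\F$, that is, a leaf $L$ such that $L\cup\{0\}$ is homeomorphic to $\SSS^2$.
\end{enumerate}
Alternative (b) cannot be dropped. There are polynomial vector fields without real formal separatrices that have a rational first integral, and others that are tangent to a non-dicritical logarithmic foliation.
\end{theorem}

Here $\F$ is given by a non-zero germ of real analytic $1$-form $\omega$ with $\omega\wedge d\omega=0$, whose coefficients have no common factor. Its leaves are the maximal connected integral surfaces in the complement of $\Sing(\omega)\cup\{0\}$, and tangency means that $\omega(X)=0$. A \emph{real formal separatrix} of $X$ is a non-zero $\G\in(t\R[[t]])^3$ such that $X(\G)=h\,\G'$ for some $h\in\R[[t]]$. We make no assumption on the singular sets of $X$ and $\omega$, nor on the reduction of singularities of $\F$.

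Bubbles can be excluded by a hypothesis on $\F$ alone or on $X$ alone.

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{th:main}, $X$ has a real formal separatrix in each of the following cases.
\begin{enumerate}[(i)]
\item $\F$ has a first integral which is continuous on a neighborhood of $0$ and is not constant on any open set.
\item Some neighborhood of $0$ contains no compact invariant set of $X$ larger than $\{0\}$.
\end{enumerate}
\end{corollary}

Case (i) includes the Darboux first integrals $\prod|f_j|^{\lambda_j}$ with $f_j$ analytic and $\lambda_j>0$. We now place these statements among the known results on separatrices.

\medskip

\emph{Complex vector fields.} Every germ at $(\C^2,0)$ has a separatrix (Camacho and Sad \cite{Cam-S}), and some germs at $(\C^3,0)$ have none (G\'omez-Mont and Luengo \cite{Gom-L}). Cerveau and Lins Neto \cite[Proposition 3]{Ce-LN} proved that existence is restored in dimension three when the vector field is tangent to a codimension one foliation. See also Rebelo and Reis \cite{Reb-R} for vector fields in two-dimensional Lie algebras, and Junca and Mol \cite{Jun-M} for the structure of tangent vector fields. These results do not decide the real problem, because a complex separatrix of a real vector field may have no real point besides the origin.

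\medskip

\emph{Real vector fields in the plane.} A center has no real separatrix, whereas a singular point of index zero has a formal one. Further criteria are due to Cabrera and Mol \cite{Cab-M}.

\medskip

\emph{Real vector fields in dimension three.} Brunella \cite{Bru} proved that an isolated singular point of an analytic vector field in $\R^3$ is the limit, in the past or in the future, of a non-trivial trajectory. The work closest to ours is that of Mol and Sanz \cite{Mol-S}, who obtained a real formal separatrix when $X$ has a non-constant analytic first integral. They also showed that the separatrix may diverge, and that the statement fails in every other dimension $n\geq2$. Thus neither the word ``formal'' nor the dimension can be changed in Theorem~\ref{th:main}.

\medskip

Comparing \cite{Ce-LN} with \cite{Mol-S} leads to the question of whether tangency to an arbitrary real analytic foliation forces a real formal separatrix. To our knowledge it had not been answered, even for a meromorphic first integral. Theorem~\ref{th:main} answers it in the negative and shows that bubbles are the only obstruction. One case is left open: the complexifications of our examples have curves of singular points, and we do not know whether (a) always holds when the complexification of $X$ has an isolated singularity.

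The proof rests on the main idea of \cite{Mol-S}. If a loop around the origin in an invariant surface can be pushed to the boundary of a disc in a nearby invariant surface, then the index of $X$ along the first surface is zero, and this should produce a separatrix. In \cite{Mol-S}, both the discs and the separatrix come from the reduction of singularities of the first integral. For a general foliation there is no special fiber to start from, and the leaves are transcendental, so both steps need other arguments.

In Section~\ref{sec:leaves} we adapt the method of vanishing cycles of Haefliger and Novikov to show that, in the absence of bubbles, some leaf has a \emph{vanishing end} at the origin. In Section~\ref{sec:index} we see that such an end has index zero, and we find on it a trajectory that tends to the origin while trajectories arbitrarily near it escape. In Section~\ref{sec:proof} we prove that this trajectory is asymptotic to a formal curve. The tool is a stability lemma for curves with no Puiseux expansion, which we apply first across the leaves and then inside one of them. Section~\ref{sec:examples} contains the examples.

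\section{About the leaves of a real analytic foliation}\label{sec:leaves}

We write $r$ for the distance to the origin and $B_\eps$ for the open ball $\{r<\eps\}$. In this section $\omega$ is analytic near $\overline{B}_2$ and has no zeros on $M=B_2\setminus\{0\}$. No vector field is involved. ``Subanalytic'' always means globally subanalytic.

We start from two known results. The first is due to Haefliger \cite{Hae}. The second is due to Speissegger \cite{Spe}, following work of Khovanskii, Moussu and Roche \cite{Mou-R}, and Lion and Rolin \cite{Lio-R}.

\begin{theorem}\label{th:rolle}
\begin{enumerate}[(i)]
\item A non-singular real analytic foliation of codimension one on a simply connected manifold has no closed transversal.
\item There is an o-minimal structure, containing the subanalytic sets and the exponential, with the following property. Let $\eta$ be a definable $C^1$ one-form without zeros on a definable open subset $U$ of $\R^m$. If $L$ is an embedded leaf of $\eta=0$ which is closed in $U$ and meets every transversal arc at most once, then $L$ is definable.
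\end{enumerate}
\end{theorem}

From now on ``definable'' refers to this structure, and we use the basic facts of o-minimal geometry \cite{vdD} freely. The manifold $M$ is simply connected, and a transversal arc that meets a leaf twice can be deformed into a closed transversal. Therefore
\begin{equation}\label{eq:rolle}
\text{a transversal arc meets each leaf at most once.}
\end{equation}
It follows that the leaves are embedded, closed in $M$, without holonomy, and definable.

\medskip

\emph{Lifts.} Let $L$ be a leaf and $s\mapsto\tau(s)$ a transversal arc with $\tau(0)\in L$. Since $L$ has no holonomy, any compact set $K\subset L$ can be moved, along the curves orthogonal to $\F$, to a copy $K^s$ in the leaf through $\tau(s)$, for $|s|$ small. We call $K^s$ the \emph{lift} of $K$. The lifting maps are restrictions of diffeomorphisms that tend to the identity as $s\to0$.

\medskip

\emph{Ends.} The function $r$ has finitely many critical values on a definable leaf $L$. So, for $\eps$ small, $L\cap\overline{B}_\eps$ is a finite union of half-open annuli, each fibered over $(0,\eps]$ by $r$. These are the \emph{ends} of $L$ at the origin. We allow ourselves to shrink an end by decreasing $\eps$.

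An end $E$ with boundary circle $C$ is \emph{vanishing} if, for some sequence $s_n\to0$, the lift $C^{s_n}$ bounds a closed disc $D_n$ in its leaf, lying on the same side as $E$. In that case $D_n$ contains the lift of any given compact subset of $E$ when $n$ is large. In particular, the property survives shrinking.

\begin{proposition}\label{pro:dichotomy}
Assume that some leaf has the origin in its closure. Then either $\overline{B}_1$ contains a bubble, or some leaf has a vanishing end.
\end{proposition}

We first describe limits of discs.

\begin{lemma}\label{lem:limit}
Assume that there is no vanishing end. Let $P$ be a connected closed subsurface of a leaf, whose boundary is empty or a circle. Let $s_n\to0$, and let $D_n\subset\overline{B}_1$ be closed discs in leaves. Suppose that $K^{s_n}\subset D_n$ for each compact $K\subset P$ and all large $n$, and that $\partial D_n=(\partial P)^{s_n}$ if $\partial P\neq\emptyset$. Then $P\subset\overline{B}_1$, and $P$ is a bubble if $\partial P=\emptyset$ and a closed disc otherwise.
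\end{lemma}

\begin{proof}
The inclusion $P\subset\overline{B}_1$ follows by passing to the limit. As $P$ is closed in $M$, it is the union of a compact connected surface $K$ and of finitely many ends at the origin, say $k$. For large $n$ the surface $K^{s_n}$ lies in the disc $D_n$. Hence $K$ is planar, and every boundary circle of $K^{s_n}$, except the outermost one, bounds a disc in $D_n$ on the side opposite to $K^{s_n}$. Passing to a subsequence, we may assume that the outermost circle is always the lift of the same component of $\partial K$.

Any other component of $\partial K$ would then be the boundary of a vanishing end. So $\partial K$ is connected and $K$ is a disc. This means that $k=1$ if $\partial P=\emptyset$, and $k=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dichotomy}]
Suppose that there is neither a vanishing end nor a bubble in $\overline{B}_1$.

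\smallskip

\emph{Step 1. There is $\eps\in(0,1/2)$ such that any disc $D\subset B_1$ in a leaf, with $\partial D\subset B_\eps$, is contained in $B_{1/2}$.}

Otherwise there are discs $D_n\subset B_1$ in leaves, with $\partial D_n\subset B_{1/n}$, and points $p_n\in D_n$ with $r(p_n)=1/2$. We may assume that $p_n\to p$. Let $P$ be the leaf through $p$, and let $K\subset P$ be a compact connected neighborhood of $p$. For large $n$, the lift of $K$ through $p_n$ avoids $B_{1/n}$, so it cannot cross $\partial D_n$ and lies in $D_n$. By Lemma~\ref{lem:limit}, $P$ is a bubble in $\overline{B}_1$, a contradiction.

\smallskip

Call a loop $c$ in $L\cap B_\eps$, where $L$ is a leaf, \emph{trivial} if it is null-homotopic in $L\cap B_1$. Nearby lifts of a trivial loop are trivial, since the homotopy can be lifted.

\smallskip

\emph{Step 2. If $c^{s_n}$ is trivial for a sequence $s_n\to0$, then $c$ is trivial.}

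Take a compact connected subsurface of $L\cap B_\eps$ containing $c$, and add to it those components of its complement in $L\cap B_1$ that are discs. We get a compact surface $N\subset L\cap B_1$ with $\partial N\subset B_\eps$.

Suppose that $c$ is not trivial. Then $c^{s_n}$ is not null-homotopic in $N^{s_n}$. A compact connected subsurface is $\pi_1$-injective unless one of its complementary components is a disc. So there is a complementary disc $D_n\subset B_1$ of $N^{s_n}$ in its leaf. Along a subsequence, $\partial D_n$ is the lift of a fixed component $C'$ of $\partial N$. By Step 1, $D_n\subset B_{1/2}$.

Let $P$ be the closure in $L$ of the component of $L\setminus N$ adjacent to $C'$. The lift of a compact connected subsurface of $P$ containing $C'$ starts into $D_n$ and cannot cross $\partial D_n$ again, so it lies in $D_n$. Since the interior of $D_n$ misses $N^{s_n}$, we also get $\partial P=C'$. By Lemma~\ref{lem:limit}, $P$ is a disc, and it lies in $\overline{B}_{1/2}$. This contradicts the construction of $N$.

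\smallskip

\emph{Step 3. Conclusion.}

We follow Novikov's argument (\cite{Nov}, \cite[Chapter VII]{Cam-L}). Let $E$ be an end whose boundary $C$ lies on a sphere of radius less than $\eps$. Then $C$ bounds a disc $\Delta$ in this sphere, transversal to $\F$ along $C$. After a small perturbation of its interior, $\Delta$ has finitely many tangencies with $\F$, of Morse type and on different leaves. As the leaves are closed, the foliation induced on $\Delta$ consists of circles, centers, and saddles carrying two loops each.

We show that each of these circles $c$ is trivial, by induction on the number of singular points that it encloses. Moving inwards from $c$, we follow a family of parallel circles that ends at a center or at the loops of a saddle. By Step 2 and the remark before it, the circles of such a family and their limit loop are all trivial or all non-trivial. At a center the limit loop is constant. At a saddle with loops $c_1,c_2$ three families meet, with limit loops $c_1$, $c_2$ and $c_1c_2^{\pm1}$. The two families other than that of $c$ enclose fewer singular points, so two of these three loops are trivial. Hence so is the third.

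In particular $C$ is trivial. Being embedded, it bounds a disc in $L\cap B_1$, where $L$ is its leaf. The disc is compact, so it lies on the side opposite to $E$. Its union with $E$ is a bubble in $B_1$, a contradiction.
\end{proof}

\section{The Poincar\'e--Hopf index along an end}\label{sec:index}

We keep the setting of Section~\ref{sec:leaves}, and we let $X$ be a vector field which is analytic near $\overline{B}_2$, tangent to $\F$, and without zeros on $M$. A \emph{half-branch} is the germ at $0$ of a connected definable curve in $\R^3\setminus\{0\}$ that has the origin as an endpoint.

Let $E$ be an end with boundary $C$. The outer normal to $C$ in the leaf and the unit tangent to $C$ form a frame along $C$. After one turn, the angle of $X$ in this frame increases by $2\pi k$ for some integer $k$, and we put $I_E(X)=1+k$. This is the Poincar\'e--Hopf index of $X|_E$ when $E\cup\{0\}$ is regarded as a disc, and it does not change when $E$ is shrunk. The next statement is the index argument of \cite[Section 3]{Mol-S} in our setting.

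\begin{proposition}\label{pro:index}
If $E$ is a vanishing end, then $I_E(X)=0$.
\end{proposition}

\begin{proof}
The vector field $X$ has no zeros on the disc $D_n$. So its angle in the boundary frame of $D_n$ changes by $-2\pi$ along $C^{s_n}$. These frames converge to the frame of $C$, because $D_n$ lies on the side of $E$. Hence $k=-1$.
\end{proof}

\begin{proposition}\label{pro:trajectory}
Assume that $I_E(X)\leq0$. After shrinking $E$ and possibly replacing $X$ by $-X$, there are an open sector $S\subset E$ and a positive half-trajectory $\g\subset S$ of $X$ such that:
\begin{enumerate}[(i)]
\item the two sides of $S$ lie in the boundary, relative to $E$, of $E\cap\{X(r^2)<0\}$;
\item $\g$ tends to the origin and its germ is a half-branch;
\item each point of $\g$ is a limit of points of $S$ whose positive trajectories leave $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $h=X(r^2)|_E$ is analytic. It is not identically zero, for otherwise $X$ would be tangent to $C$ and the index would be $1$. After shrinking $E$, the zero set of $h$ is thus a finite union of disjoint $C^1$ arcs on which $r$ is a parameter. On these arcs $X$ is tangent to the level circles of $r$, hence transversal to the arcs.

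Say that an arc is \emph{exterior} if trajectories cross it from $h<0$ to $h>0$, and \emph{interior} if they cross it from $h>0$ to $h<0$. Arcs where $h$ keeps its sign are disregarded. If there are $e$ exterior and $i$ interior arcs, Poincar\'e's formula gives
$$
I_E(X)=1+\frac{i-e}{2}.
$$
Hence $e\geq i+2$, and two exterior arcs $\delta_1,\delta_2$ are consecutive in the cyclic order. Let $S$ be the open sector between them. Reversing $X$ preserves the type of each arc, so we may assume that $h\leq0$ on $S$. Then (i) holds, $r$ decreases strictly along trajectories in $S$, and $X$ points out of $S$ along both $\delta_1$ and $\delta_2$.

We apply Wa\.zewski's principle to the arc $J=\overline{S}\cap C$. Let $J_1$ and $J_2$ be the sets of points of $J$ whose positive trajectories leave the sector through $\delta_1$ and $\delta_2$, respectively. They are disjoint and open in $J$, and each contains an endpoint. So there is a point in $\overline{J_1}\setminus J_1$, and it is not in $J_2$. Its trajectory $\g$ stays in $S$ for all positive times and satisfies (iii). If $r$ had a positive limit along $\g$, then the $\omega$-limit set of $\g$ would contain a trajectory inside a level circle of $r$. This is impossible, since $h$ has finitely many zeros on that circle. Thus $\g$ tends to the origin.

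It remains to see that $\g$ is definable near $0$. By cell decomposition, finitely many half-branches cut $S$, near the origin, into subsectors that are $C^2$ graphs over open subsets of coordinate planes. Each of these half-branches separates $S$ and is, near $0$, either invariant or transversal to $X$. So $\g$ eventually lies in one half-branch or in one subsector. In the second case it projects into a trajectory of a definable vector field without zeros on a simply connected planar open set. Such a vector field has no closed transversal, by the Poincar\'e--Hopf theorem. Its trajectories therefore satisfy \eqref{eq:rolle}, are closed and embedded, and are definable by Theorem~\ref{th:rolle}(ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In suitable linear coordinates a half-branch is the graph $(x,y(x),z(x))$, $x>0$, of definable germs $y,z=O(x)$. We call it \emph{formal} if $y$ and $z$ have asymptotic expansions in $\R[[x^{1/q}]]$ for some integer $q\geq1$. This does not depend on the choice of such coordinates. Subanalytic half-branches are formal, by Puiseux's theorem.

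Asymptotic expansions of definable germs can be differentiated term by term, by l'H\^opital's rule. So, if a formal half-branch is a trajectory of $X$, its expansion $\G(t)$, with $x=t^q$, satisfies $X(\G)\wedge\G'=0$. When $X(0)=0$, the order of $X(\G)$ exceeds that of $\G'$, and $\G$ is a real formal separatrix.

We need one more known result, due to Cano, Moussu and Rolin \cite{Can-M-R} for trajectories in dimension three, and to Matusinski and Rolin \cite{Mat-R} in general. We state it only for definable germs, which are non-oscillating with respect to subanalytic sets.

\begin{theorem}\label{th:exponents}
Let $y(x)$ be a definable germ at $0^+$ that solves a non-trivial subanalytic differential equation, in the sense that $(x,y,y',\dots,y^{(m)})$ lies in a subanalytic set with empty interior. Suppose that there are real numbers $c_j\neq0$ and $0<\mu_1<\mu_2<\cdots$ such that
$$
y(x)-\sum_{j\leq N}c_jx^{\mu_j}=o(x^{\mu_N})\quad\text{for all }N.
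$$
Then the $\mu_j$ belong to a finitely generated subsemigroup of $\R_{\geq0}$.
\end{theorem}

Let $S\subset\R^3\setminus\{0\}$ be a definable analytic surface. We say that $S$ is a \emph{Puiseux surface} if all the half-branches contained in the following sets are formal:
\begin{itemize}
\item the frontier $\overline{S}\setminus S$;
\item the boundary of $A\cap S$ relative to $S$, for any subanalytic set $A$.
\end{itemize}
These sets have dimension at most one. Every subanalytic surface is a Puiseux surface. On such a surface, a trajectory can fail to be formal only if the neighboring trajectories follow it to the origin.

\begin{lemma}\label{lem:stability}
Let $S$ be a Puiseux surface, and let $V:\R^3\to\R^3$ be a subanalytic map whose restriction to $S$ is an analytic vector field on $S$ without zeros. Let $\g\subset S$ be a half-branch which is a trajectory of $V$ tending to the origin in positive time. Assume that $\g$ is not formal. Then any point $p\in\g$ close enough to $0$ has a neighborhood in $S$ from which all positive trajectories stay in $S\cap B_{2r(p)}$ and tend to the origin.
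\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $\g=(x,y(x),z(x))$ with $y,z=o(x)$ and in which $y$ has no Puiseux expansion. Along $\g$, the derivatives $y'$ and $y''$ are subanalytic functions of $(x,y,z)$. So $(x,y,y',y'')$ lies in a subanalytic set of dimension at most three, and Theorem~\ref{th:exponents} applies to $y$.

Subtract from $y$ successive leading terms $cx^\mu$ with $\mu\in\Q$, for as long as possible. If this went on forever, the exponents would have a common denominator by Theorem~\ref{th:exponents}, and $y$ would have a Puiseux expansion. The same would be true if the process stopped at a flat remainder. Hence there is a finite sum $a(x)$ of such terms for which $u=y-a(x)$ has the following property along $\g$:
\begin{equation}\label{eq:gap}
\text{for each $q\in\Q$, $|u|/x^q$ tends to $0$ or to $\infty$, and both cases occur.}
\end{equation}
Changing the sign of $y$, we assume that $u>0$ on $\g$. From now on $u$ is regarded as a subanalytic function on $\{x>0\}$. Put
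$$
S'=S\cap\{\,y^2+z^2<x^2,\ u>0,\ V(x)<0\,\},\qquad G=\frac{x\,V(u)}{u\,V(x)}.
$$
The set $S'$ is open in $S$ and contains the germ of $\g$. The function $G$ is subanalytic, and it equals $d\log u/d\log x$ along trajectories in $S'$.

For $c\in\R$, let $\Lambda_c$ be the union of the frontier of $S'$ and of the boundaries of $\{G<c\}$ and $\{G>c\}$ relative to $S'$. Since $S$ is a Puiseux surface, the finitely many half-branches of $\Lambda_c$ are formal. They lie in the cone $y^2+z^2\leq x^2$, so along each of them $u$ is either flat or asymptotic to $bx^q$ with $b>0$ and $q\in\Q$. Let $Q$ be the set of all the exponents $q$ obtained in this way as $c$ runs over $\R$. Its elements are the finite limit values of $\log u/\log x$ on the sets $\Lambda_c$ as $x\to0$. Thus $Q$ is a definable subset of $\Q$, and so it is \emph{finite}.

By \eqref{eq:gap} we can choose rationals $q_1<q_2$, with no element of $Q$ strictly between them, such that $u/x^{q_1}\to0$ and $u/x^{q_2}\to\infty$ along $\g$. These two ratios are definable germs, so they are monotone with non-zero derivative. Therefore $q_1<G<q_2$ on $\g$ near the origin. Consider
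$$
T=\{\,0<x\leq x_0,\ \ y^2+z^2\leq x^2,\ \ \eps^{-1}x^{q_2}\leq u\leq\eps x^{q_1}\,\}.
$$
By the choice of $q_1$ and $q_2$, the set $T$ misses $\Lambda_{q_1}\cup\Lambda_{q_2}$ if $\eps$, and then $x_0$, are small enough. Hence
$$
W=T\cap S'\cap\{q_1<G<q_2\}
$$
is closed in $T$. It is also a neighborhood in $S$ of each point of $\g$ near $0$.

Follow a trajectory from a point of $W$, using the decreasing coordinate $x$ as a parameter. While $q_1<G<q_2$, the ratio $u/x^{q_1}$ decreases and the ratio $u/x^{q_2}$ increases, so the inequalities defining $T$ persist. Since $W\cap\{x\geq x_1\}$ is compact for each $x_1>0$, the trajectory stays in $W$ and $x$ tends to $0$ along it. Finally, $r\leq\sqrt2\,x$ on $W$, which gives the bound in the statement.
\end{proof}

\begin{proposition}\label{pro:puiseux}
The interior of a vanishing end $E$ is a Puiseux surface.
\end{proposition}

\begin{proof}
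Near $0$ the frontier of $E$ is the origin alone. Let $A$ be subanalytic, and let $\delta$ be a half-branch of the boundary of $A\cap E$ in $E$. In a decomposition of $\R^3$ into analytic subanalytic cells compatible with $A$, the germ $\delta$ lies in one cell $\Sigma$. This cell is not open, and if it is a curve then $\delta$ is formal. So let $\Sigma$ be a surface.

Suppose that $\omega|_\Sigma$ vanishes identically. Then $\Sigma$ is a piece of a leaf, and it is a neighborhood of the points of $\delta$ in $E$. As $\Sigma$ is contained in $A$ or disjoint from it, this contradicts the choice of $\delta$. Hence the zero set $Z$ of $\omega|_\Sigma$ is subanalytic of dimension at most one. If $\delta\subset Z$, then $\delta$ is formal. Otherwise we replace $\Sigma$ by $\Sigma\setminus Z$. Now $\Sigma$ is transversal to $\F$, and $\delta$ is a trajectory of a subanalytic vector field $V$ on $\Sigma$ that spans $T\Sigma\cap\ker\omega$.

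Assume that $\delta$ is not formal. We apply Lemma~\ref{lem:stability} on the subanalytic surface $\Sigma$, at a point $p\in\delta$ such that $2r(p)$ is less than the radius of $C=\partial E$. Let $D_n$ be the discs in the definition of a vanishing end. They contain the lifts of a neighborhood of $p$ in $E$, so by transversality there are points $p_n\in\Sigma\cap D_n$ with $p_n\to p$. For large $n$, the trajectory of $V$ from $p_n$ tends to the origin inside $B_{2r(p)}$. It lies in the leaf of $D_n$ and does not meet $\partial D_n=C^{s_n}$. So it stays in $D_n$, which is a compact subset of $M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{th:main}]
Assume that $X$ has no real formal separatrix. Then its singularity is isolated, since a branch of $\Sing(X)$ would be a separatrix.

The form $\omega$ has no zeros near the origin either, except possibly at $0$. We recall the reason (compare \cite[Section 4]{Mol-S}). Near a point $p\neq0$, take coordinates with $X=\partial/\partial x_1$. Then $\omega=a\,dx_2+b\,dx_3$, and integrability reads $a\,\partial_1b=b\,\partial_1a$. The complex zero set of $\omega$ has codimension at least two, so $a$ and $b$ are coprime at $p$. Hence $\partial_1a=ga$ and $\partial_1b=gb$ for some analytic $g$, and $\Sing(\omega)$ is invariant by $X$. As it has dimension at most one, any branch of it through $0$ would be a separatrix.

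Let $U$ be a neighborhood of the origin. After a homothety, we may assume that $\overline{B}_2\subset U$ and that we are in the setting of Sections~\ref{sec:leaves} and~\ref{sec:index}. By Brunella's theorem \cite{Bru}, some non-trivial trajectory of $X$ or of $-X$ tends to $0$, so some leaf has the origin in its closure. By Proposition~\ref{pro:dichotomy}, it suffices to show that there is no vanishing end.

Suppose that $E$ is one. Its index is zero by Proposition~\ref{pro:index}, so Proposition~\ref{pro:trajectory} provides a sector $S$ and a trajectory $\g$. Proposition~\ref{pro:puiseux} and property (i) show that $S$ is a Puiseux surface. Property (iii) says that the conclusion of Lemma~\ref{lem:stability} fails for $S$, $X$ and $\g$. Hence $\g$ is formal, and its expansion is a real formal separatrix of $X$. This contradiction shows that $U$ contains a bubble.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
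Suppose that $X$ has no real formal separatrix. As above, we are in the setting of Section~\ref{sec:leaves}, and there is an arbitrarily small bubble $L$. The set $L\cup\{0\}$ is compact and invariant by $X$, which excludes (ii).

Let $\Omega$ be the bounded component of the complement of $L\cup\{0\}$. We claim that every leaf in $\Omega$ has the origin in its closure. Otherwise some leaf in $\Omega$ is compact, and it bounds a compact domain that does not contain $0$. One of the two unit vector fields normal to $\F$ points into this domain. Its trajectories stay there forever, so they meet some plaque twice, contrary to \eqref{eq:rolle}. This proves the claim. A continuous first integral is therefore constant on $\Omega$, which excludes (i).
\end{proof}

\section{Examples}\label{sec:examples}

It remains to prove the second part of Theorem~\ref{th:main}. The index of a tangent vector field along the end of a bubble is $2$, so Proposition~\ref{pro:trajectory} does not apply there. We use the inversion of $\R^3$, which turns parallel planes into bubbles.

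Put $\rho=x^2+y^2+z^2$, and let $R$ be the radial vector field. For $0<\lambda<2$, let $k=2/(2-\lambda)>1$ and
$$
\omega_\lambda=\lambda\rho\,dz-z\,d\rho,\qquad
A_\lambda=\rho\frac{\partial}{\partial x}-kxR,\qquad
B_\lambda=\rho\frac{\partial}{\partial y}-kyR.
$$
The form $\omega_\lambda$ vanishes only at the origin. Its leaves are the punctured plane $z=0$ and the bubbles $|z|^\lambda=c\rho$, $\pm z>0$, with $c>0$. We have
$$
\omega_\lambda(A_\lambda)=xz\rho\,\bigl(k(2-\lambda)-2\bigr)=0,
$$
and likewise $\omega_\lambda(B_\lambda)=0$. At a point $P\neq0$, the vectors $A_\lambda$ and $B_\lambda$ are two columns of the invertible matrix $\rho I-kPP^{T}$, so they are independent. Finally, put
$$
a_0=\rho^2+x^2,\qquad b_0=2x\rho.
$$

\begin{example}\label{ex:rational}
Take $\lambda=1$ and $X=a_0A_1+b_0B_1$. In the coordinates $(w_1,w_2,w_3)=(x,y,z)/\rho$ we have $A_1=\partial/\partial w_1$ and $B_1=\partial/\partial w_2$, so that
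$$
X=\rho^2\left((1+w_1^2)\frac{\partial}{\partial w_1}+2w_1\frac{\partial}{\partial w_2}\right).
$$
Thus the polynomial vector field $X$ vanishes only at the origin and has the rational first integral $w_3=z/\rho$.

Suppose that $\G(t)$ is a real formal separatrix. Then $\rho(\G)\neq0$, so the $w_j(\G)$ are real Laurent series. At least one of them has a pole, because $w_1^2+w_2^2+w_3^2=1/\rho$. Since $X(\G)\neq0$, invariance gives
$$
w_3'=0,\qquad w_2'=\frac{2w_1w_1'}{1+w_1^2}.
$$
If $w_1$ had a pole of order $m>0$, the last expression would have residue $-2m$, whereas the derivative $w_2'$ has no residue. So $w_1$ has no pole. Then $1+w_1^2$ is a unit of $\R[[t]]$, and $w_2$ has no pole either. As $w_3$ is constant, we have a contradiction. Hence $X$ has no real formal separatrix.
\end{example}

\begin{example}\label{ex:logarithmic}
Let $\lambda\in(0,2)$ be irrational. The foliation $\omega_\lambda=0$ is given by the logarithmic form $\lambda\,dz/z-d\rho/\rho$. It is non-dicritical: on any exceptional divisor over its complex singular set $\{z=\rho=0\}$, this form has residue $\lambda m-n\neq0$, with $m,n$ positive integers, so the divisor is invariant.

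Put $\kappa=(2-k)/(k-1)>-1$ and define
$$
(a,b)=\rho\,(a_0,b_0)+\kappa\,(xa_0+yb_0)\,(x,y),\qquad X_\lambda=aA_\lambda+bB_\lambda.
$$
With $p=(x,y)^T$, the matrix $\rho I+\kappa pp^T$ is positive definite outside the origin. So the polynomial vector field $X_\lambda$ vanishes only at $0$, and it is tangent to $\omega_\lambda=0$. The same linear algebra, over the ordered field $\R((t))$, shows that $X_\lambda(\G)\neq0$ for every non-zero real formal curve $\G$. On the plane $z=0$ we have
$$
(\rho I-kpp^T)(\rho I+\kappa pp^T)=\rho\,(\rho I-2pp^T),
$$
which means that $X_\lambda=\rho X$ there, with $X$ as in Example~\ref{ex:rational}.

A real formal separatrix $\G$ of $X_\lambda$ satisfies $\omega_\lambda(\G')=0$. If $z(\G)\neq0$, taking residues gives $\lambda\operatorname{ord}z(\G)=\operatorname{ord}\rho(\G)$, which is impossible. So $\G$ lies in $z=0$ and is a separatrix of $X$, contrary to Example~\ref{ex:rational}. Hence $X_\lambda$ has no real formal separatrix. This completes the proof of Theorem~\ref{th:main}.
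\end{example}

\end{document}
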